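\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \emph{Step #1: #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary $\e$-regularity via the mean value inequality]{Boundary $\e$-regularity in optimal transportation via the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary $\e$-regularity theorems of Chen and Figalli for optimal transport with general costs. After subtracting $|x|^2/2$, both Kantorovich potentials are almost subharmonic and their sum is almost zero, so the mean value inequality shows that each is uniformly close to its own mollification. The argument treats interior and boundary points together and uses no regularity theory for the Monge-Amp\`ere equation. For $C^\alpha$ densities it gives $C^{2,\alpha}$ regularity up to the boundary, with no loss in the exponent.
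\end{abstract}

\maketitle

\section{Introduction}

Consider bounded open sets $X,Y\subset\R^n$, $n\geq 2$, carrying densities $f$ and $g$ of equal mass, and a cost $c:X\times Y\to\R$. An optimal transport map is a minimizer of
$$\int_X c(x,T(x))f(x)\,dx$$
under the constraint $T_\sharp f=g$. For a large class of costs it is unique and is determined by the gradient of a potential $u$. The model result on its regularity up to the boundary is due to Caffarelli.

\begin{theorem}[\cite{C96}]
For $c(x,y)=-x\cdot y$, uniformly convex $C^2$ domains, and positive densities that are $C^\alpha$ up to the boundary, the potential $u$ has H\"older continuous second derivatives in $\overline X$.
\end{theorem}

For other costs, global regularity is governed by the condition of Ma, Trudinger, and Wang \cite{MTW,L}; see \cite{CT,HW} for recent boundary results under convexity assumptions. Without such hypotheses one can still prove $\e$-regularity theorems. De Philippis and Figalli \cite{DF} did so in the interior, and Chen and Figalli \cite{CF} at the boundary. The result of \cite{CF} says that if the cost is close to $-x\cdot y$, the densities are close to $1$, the boundaries are almost flat, and $u$ is close to $|x|^2/2$, then $u$ is $C^{1,\beta}$ up to the boundary. If the densities are $C^\alpha$, then $u$ is also $C^{2,\alpha'}$ up to the boundary for some $\alpha'\leq\alpha$. The proof compares $u$ with solutions of the Monge-Amp\`ere equation on symmetrized domains. It uses a compactness argument, the interior theory of Caffarelli and Pogorelov, a comparison principle with mixed boundary data, and the theorems of \cite{DF}.

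A second approach, due to Goldman and Otto \cite{GO}, approximates the displacement in $L^2$ by a harmonic gradient through the construction of a competitor. In the interior it covers general costs \cite{OPR}. At the boundary it was developed for the quadratic cost by Miura and Otto \cite{MO}, who obtained the sharp exponent on $C^{1,\alpha}$ domains for constant densities, and by Cheng, Koch, and Xiao \cite{CKX} for H\"older densities. Also for the quadratic cost, Jhaveri \cite{J} extended the $C^{1,\beta}$ estimate to $C^{1,\alpha}$ domains, and Jhaveri and Savin \cite{JS} treated degenerate densities by a viscosity linearization in the spirit of \cite{S}.

In this paper we prove both theorems of \cite{CF}, for general costs and with $\alpha'=\alpha$, by a direct argument. The only tools beyond calculus are Alexandrov's theorem on second derivatives, the mean value inequality, and Campanato's description of H\"older spaces. We solve no auxiliary equation, construct no competitor, and use no compactness argument.

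The idea is easiest to see when $c=-x\cdot y$ and $f=g=1$. Let $v$ be the Legendre transform of $u$, and suppose that $\phi:=u-|x|^2/2$ and $\psi:=v-|y|^2/2$ are of size $\e$. We use three facts.
\begin{enumerate}
\item Since $\det D^2u=\det D^2v=1$, the arithmetic-geometric mean inequality shows that $\phi$ and $\psi$ are both subharmonic.
\item By Young's inequality, $\phi+\psi\geq0$.
\item If $y=T(x)$, then $\phi(x)+\psi(y)=-|x-y|^2/2$. Integrating this against a cutoff function shows that $\phi+\psi$ is locally of size $\e^{3/2}$ in $L^1$.
\end{enumerate}
For a fixed radial mollifier $\varrho$, these facts give
$$\phi*\varrho\ \geq\ \phi\ \geq\ -\psi\ \geq\ -\psi*\varrho\ \geq\ \phi*\varrho-C\e^{3/2}.$$
So $\phi$ is within $C\e^{3/2}$ of a function whose $C^3$ norm is at most $C\e$, and this is what an improvement of flatness requires. If source and target are both the half-space $\{x^n>0\}$, then $\partial_n\phi\geq0$ on the boundary, simply because $T$ takes values in the target. The even reflections of $\phi$ and $\psi$ are therefore still subharmonic, and the same inequalities apply. In particular we never need to know that the boundary is mapped to the boundary.

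Several ingredients are borrowed. The inequality in (1) is the one behind the transport proof of the isoperimetric inequality (see \cite{FMP}). Reflection across the flat boundary is used in \cite{CF,MO}. The iteration by affine changes of variables follows \cite{DF,CF,GO,MO}, with the volume-preserving choice of matrix taken from \cite{GO}, and condition (F2) below plays the role of the topological condition of \cite{MO}. The part that we have not found in the literature is the approximation argument above, which is Lemma \ref{l:approx}.

Section 2 contains the notation and the statements. Section 3 gives an example showing that the smallness constants have to depend on the $C^3$ norm of the cost; it is not used afterwards. The $C^{1,\beta}$ estimate is proved in Section 4 and the $C^{2,\alpha}$ estimate in Section 5.

\section{Preliminaries and main results}

We work under the assumptions of \cite{CF} on the cost:
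\begin{itemize}
\item[(\textbf{C0})] $c\in C^3(X\times Y)$, and $\|c\|_{C^3(X\times Y)}\leq M$ for some $M\geq1$;
\item[(\textbf{C1})] $D_xc(x,\cdot)$ is one-to-one on $Y$ for each $x\in X$;
\item[(\textbf{C2})] $D_yc(\cdot,y)$ is one-to-one on $X$ for each $y\in Y$;
\item[(\textbf{C3})] the matrix $D_{xy}c$ is invertible everywhere.
\end{itemize}
A real-valued function of the form $u(x)=\sup_{y\in Y}\{-c(x,y)+\lambda_y\}$ is called \emph{$c$-convex}. It is locally semiconvex, and its transport map $T_u$ is defined a.e.\ by $\nabla u(x)=-D_xc(x,T_u(x))$. Conditions (\textbf{C1})--(\textbf{C3}) enter only through the standard fact (see \cite[Section 2]{DF}) that, for a.e.\ $x$,
\begin{equation}\label{support}
u(z)+c(z,T_u(x))\geq u(x)+c(x,T_u(x))\qquad\text{for all }z.
\end{equation}

We write $x=(x',x^n)\in\R^{n-1}\times\R$, and $|A|$ is the operator norm of a matrix $A$. Unless we say otherwise, $C$ and the constants in $O(\cdot)$ depend only on $n$. We shall use two classical theorems.

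\smallskip
\noindent\emph{Alexandrov's theorem} \cite[Chapter 14]{V}. Let $w$ be locally semiconvex in an open set. For a.e.\ $x_0$, the function $w$ has a second order Taylor expansion at $x_0$ with a symmetric Hessian $S(x_0)$, and
$$\nabla w(x)=\nabla w(x_0)+S(x_0)(x-x_0)+o(|x-x_0|)$$
along the points $x$ where $w$ is differentiable. Moreover $\Delta w\geq\tr S$ in the sense of distributions.

\smallskip
\noindent\emph{Campanato's theorem} \cite{Cam}. Let $D$ be a bounded Lipschitz domain, $j\in\{1,2\}$, $\gamma\in(0,1)$, and let $w$ be continuous in $D$ with $|w|\leq\Theta$. Suppose that for each $x_0$ in a dense subset of $D$ and each $r>0$ there is a polynomial $p$ of degree at most $j$ such that $|w-p|\leq\Theta r^{j+\gamma}$ in $D\cap B_r(x_0)$. Then $\|w\|_{C^{j,\gamma}(\overline D)}\leq C\Theta$, where $C$ depends only on $n$, $\gamma$, and the diameter and Lipschitz character of $D$.

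\smallskip
The setting of the main results is the following. We are given $P,Q\in C^2(\R^{n-1})$, vanishing at the origin together with their gradients, and open sets $\C_1\subset X$, $\C_2\subset Y$ with
\begin{equation}\label{domains}
\begin{aligned}
\{x^n>P(x')\}\cap B_{1/2}&\subset\C_1\subset\{x^n>P(x')\}\cap B_2,\\
\{y^n>Q(y')\}\cap B_{1/2}&\subset\C_2\subset\{y^n>Q(y')\}\cap B_2.
\end{aligned}
\end{equation}
The densities $f$ and $g$ vanish outside $\C_1$ and $\C_2$ respectively, and $u:\C_1\to\R$ is a $c$-convex function with $(T_u)_\sharp f=g$.

\begin{theorem}\label{t1}
Given $\beta\in(0,1)$, there are $\delta_0,\eta_0>0$, depending only on $n$, $\beta$, and $M$, with the following property. If
\begin{gather}
\|P\|_{C^2}+\|Q\|_{C^2}\leq\delta_0,\qquad
\|f-1\|_{L^\infty(\C_1)}+\|g-1\|_{L^\infty(\C_2)}\leq\delta_0,\label{h1}\\
\|c+x\cdot y\|_{C^2(\C_1\times\C_2)}\leq\delta_0,\qquad
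\bigl\|u-\tfrac12|x|^2\bigr\|_{L^\infty(\C_1)}\leq\eta_0,\label{h2}
\end{gather}
then $\|u\|_{C^{1,\beta}(\overline{\C_1\cap B_{1/8}})}\leq C(n,\beta)$.
\end{theorem}

\begin{theorem}\label{t2}
Given $\alpha\in(0,1)$, there are $\delta_1,\eta_1>0$, depending only on $n$, $\alpha$, and $M$, with the following property. If \eqref{h1} and \eqref{h2} hold with $\delta_1,\eta_1$ in place of $\delta_0,\eta_0$, and
$$[f]_{C^\alpha(\C_1\cap B_{1/2})}+[g]_{C^\alpha(\C_2\cap B_{1/2})}\leq\Lambda<\infty,$$
then $\|u\|_{C^{2,\alpha}(\overline{\C_1\cap B_{1/8}})}\leq C$, where $C=C(n,\alpha,M,\Lambda)$. In particular, if $z\in B_{1/100}\cap\{x^n=P(x')\}$ and $p$ is the second order Taylor polynomial of $u$ at $z$, then
$$|u(x)-p(x)|\leq C|x-z|^{2+\alpha}\qquad\text{for all }x\in B_{1/100}(z)\cap\{x^n\geq P(x')\}.$$
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{CF}. The additional assumption made there, that the $c$-subdifferential of $u$ takes values in $B_2$, is not needed. In \cite{CF} the norm in (\textbf{C0}) is part of the standing assumptions, and the dependence of the constants on it is not displayed. This dependence cannot be removed.

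\begin{proposition}\label{p:example}
Let $X=Y=\C_1=\C_2=(-1,1)\times(0,1)\subset\R^2$, $P=Q=0$, and $f=g=1$. For any $\delta_0,\eta_0>0$ there are a smooth cost satisfying {\rm(\textbf{C0})--(\textbf{C3})} for some $M$, and a $c$-convex function $u$ with $(T_u)_\sharp f=g$, such that \eqref{h2} holds but $\nabla u$ is not H\"older continuous in $\C_1\cap B_\rho$ for any $\rho>0$.
\end{proposition}

\section{Proof of Proposition \ref{p:example}}

The construction is based on the partial Legendre transform. Fix a small $\delta>0$. For $0<\mu\ll\delta$, let $m$ be a smooth function of $\rho=(s^2+t^2)^{1/2}$ such that $\delta\leq m\leq1$, $m=\delta$ for $\rho\leq2\mu$, $m=1$ for $\rho\geq\delta$, and $|\rho^jm^{(j)}|\leq\delta m$ for $1\leq j\leq4$. It suffices to let $\log m$ vary slowly with $\log\rho$. Let $\gamma\in C_c^\infty(-1,1)$ be even, with $|\gamma''|<1$ away from $0$ and with $1-\gamma''$ vanishing to infinite order at $0$. Set
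$$G(s,t):=m(\rho)\,\frac{6s^2t^2-s^4-t^4}{24}-\delta\mu^4\gamma(s/\mu)\gamma(t/\mu).$$
The quartic polynomial is harmonic, so $\|\Delta G\|_{C^2}\leq C\delta$. Also $G_{sstt}=m(1+O(\delta))$ for $\rho\geq2\mu$, and $G_{sstt}=\delta(1-\gamma''(s/\mu)\gamma''(t/\mu))$ for $\rho\leq2\mu$. Thus $G_{sstt}>0$ away from the origin. The maps $(s,t)\mapsto(s,G_{sst})$ and $(s,t)\mapsto(G_{stt},t)$ equal the identity for $\rho\geq\delta$, and $G_{sst}(s,0)=0$. Hence they are diffeomorphisms of $X$ with the same Jacobian $G_{sstt}$, and $T(s,G_{sst}):=(G_{stt},t)$ defines a measure-preserving map of $X$.

Now define $c(x,y):=-x\cdot y+\Delta G(x^1,y^2)$ and
$$u(x):=\max_{0\leq t\leq1}\{x^2t-G_{ss}(x^1,t)\},\qquad v(y):=\max_{|s|\leq1}\{y^1s-G_{tt}(s,y^2)\},$$
where superscripts denote coordinates. The maps $D_xc(x,\cdot)$ and $D_yc(\cdot,y)$ are shears up to sign, so (\textbf{C1})--(\textbf{C3}) hold. Choosing $t=y^2$ and $s=x^1$ gives $u(x)+v(y)+c(x,y)\geq0$. Equality holds for $y=T(x)$, because both maximizations are concave. So $u$ is $c$-convex and $T_u=T$. Since $|G_{ss}-\frac12(t^2-s^2)|\leq C\delta$, we have $|u-\frac12|x|^2|\leq C\delta$, and \eqref{h2} holds for small $\delta$. Finally, $\partial_2u(0,G_{sst}(0,t))=t$, while $G_{sst}(0,t)$ vanishes to infinite order at $t=0$. Therefore $\partial_2u$ is not H\"older continuous near the origin. \qed

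\section{$C^{1,\beta}$ regularity}

We first name the objects that are carried through the iteration. A \emph{configuration} consists of
\begin{itemize}
\item open sets $\Omega,\Omega^*\subset\R^n$ and open half-spaces $H,H^*$, with $0\in H$;
\item locally semiconvex functions $u:\Omega\to\R$ and $v:\Omega^*\to\R$, and a function $E\in C^2(\Omega\times\Omega^*)$, such that $u(x)+v(y)-x\cdot y+E(x,y)\geq0$;
\item a finite measure $\pi$ on $\Omega\times\Omega^*$, with marginal densities $f$ and $g$, concentrated on the set $\Gamma$ where this inequality is an equality.
\end{itemize}
If $(x,y)\in\Gamma$ we call $x$ and $y$ \emph{partners}. Almost every point where $f>0$ (or $g>0$) has a partner. With $\phi:=u-\frac12|x|^2$ and $\psi:=v-\frac12|y|^2$ we have
\begin{equation}\label{dual}
\phi(x)+\psi(y)+\tfrac12|x-y|^2+E(x,y)\geq0,\qquad\text{with equality on }\Gamma.
\end{equation}
A configuration is \emph{$\e$-flat} if
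\begin{itemize}
\item[(F1)] $|\phi|\leq\e$ in $\Omega\cap B_6$ and $|\psi|\leq\e$ in $\Omega^*\cap B_6$;
\item[(F2)] $|x-y|\leq1$ whenever $x,y$ are partners and one of them lies in $B_5$;
\item[(F3)] $H=H^*$ or $B_7\subset H\cap H^*$.
\end{itemize}
It has \emph{$\delta$-small data} if
\begin{itemize}
\item[(D1)] $|f-1|\leq\delta$ in $\Omega\cap B_6$ and $|g-1|\leq\delta$ in $\Omega^*\cap B_6$;
\item[(D2)] $|E|$, $|DE|$, and $\Lip(DE)$ are at most $\delta$ on $(\Omega\cap B_6)\times(\Omega^*\cap B_6)$;
\item[(D3)] each point of $(\Omega\triangle H)\cap B_6$ is at distance less than $\delta$ from $\partial H$, and likewise for $\Omega^*$ and $H^*$.
\end{itemize}
The following lemma is the core of the paper.

\begin{lemma}[Approximation]\label{l:approx}
Consider an $\e$-flat configuration with $\delta$-small data, where $0<\delta\leq\e$ and $\e$ is smaller than a dimensional constant. Set $\sigma:=\delta+\e^{3/2}$. Then
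\begin{equation}\label{displ}
|x-y|\leq C\sqrt\e\qquad\text{if $x,y$ are partners and one of them lies in $B_5$},
\end{equation}
and there is a function $h$ with $\|h\|_{C^3(B_2)}\leq C\e$ and $|\Delta h|\leq C\sigma$ in $B_2$ such that
$$|\phi-h|\leq C\sigma\quad\text{in }\Omega\cap B_1,\qquad|\psi+h|\leq C\sigma\quad\text{in }\Omega^*\cap B_1.$$
If $H=H^*$, the normal derivative of $h$ vanishes on $\partial H\cap B_2$.
\end{lemma}

\begin{proof}
By (F2), the partners in \eqref{displ} both lie in $B_6$. So \eqref{dual} gives $\frac12|x-y|^2\leq2\e+\delta$, which proves \eqref{displ}.

If $H=H^*$, rotate the coordinates so that $H=\{x^n>-d\}$ with $d>0$. Otherwise $B_6\subset\Omega\cap\Omega^*$ by (F3) and (D3), and we set $d:=7$. In both cases
\begin{equation}\label{sandwich}
B_6\cap\{x^n\geq-d+\delta\}\subset\Omega\cap\Omega^*,\qquad B_6\cap(\Omega\cup\Omega^*)\subset\{x^n>-d-\delta\}.
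\end{equation}
From now on the hypotheses we use are symmetric in $\phi$ and $\psi$.

\step{1}{The potentials are almost subharmonic.} We claim that, as distributions,
\begin{equation}\label{subh}
\Delta\phi\geq-C\delta\quad\text{in }\Omega\cap B_5,\qquad\Delta\psi\geq-C\delta\quad\text{in }\Omega^*\cap B_5.
\end{equation}
If $u$ is differentiable at $x$ and $y$ is a partner of $x$, then minimality in \eqref{dual} gives
\begin{equation}\label{grad}
y=\nabla u(x)+D_xE(x,y).
\end{equation}
Let $x_0\in\Omega\cap B_5$ be a point that has a partner $y_0$ and at which Alexandrov's theorem applies to $u$, with Hessian $S$. It is enough to show that $\tr S\geq n-C\delta$. Minimality also gives $S\geq-\delta\,\Id$. We may assume that $\tr S\leq n$, and then $|S|\leq C$.

For small $r$ and a.e.\ $x\in B_r(x_0)$, every partner $y$ of $x$ satisfies, by \eqref{grad} and (D2),
$$|y-y_0-S(x-x_0)|\leq\delta(r+|y-y_0|)+o(r).$$
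Hence $|y-y_0|\leq Cr$ and $y\in y_0+SB_r+B_{C\delta r}$. Comparing the two marginals of $\pi$, we get
$$(1-\delta)|B_r|\leq(1+\delta)|SB_r+B_{C\delta r}|\leq(|\det S|+C\delta)|B_r|.$$
The matrix $S+2\delta\,\Id$ is positive, and $\det(S+2\delta\,\Id)\geq|\det S|\geq1-C\delta$. The arithmetic-geometric mean inequality now gives $\tr S\geq n-C\delta$.

\step{2}{Reflection.} Define
$$F(x):=\bigl(x',\,|x^n+d|-d+\delta\bigr),\qquad\Phi:=\phi\circ F,\qquad\Psi:=\psi\circ F.$$
Since $|F(x)|\leq|x|+\delta$, \eqref{sandwich} shows that $F(B_3)\subset\Omega\cap\Omega^*\cap B_4$. So $\Phi$ and $\Psi$ are locally Lipschitz in $B_3$ and even with respect to the plane $\Pi:=\{x^n=-d\}$. Off $\Pi$ the map $F$ is a local isometry, so $\Delta\Phi\geq-C\delta$ in $B_3\setminus\Pi$.

Partners of points of $F(B_3)$ satisfy $y^n>-d-\delta$. Thus \eqref{grad} gives
$$(\partial_n\phi)(F(x))\geq-|x^n+d|-3\delta\qquad\text{for a.e.\ }x\in B_3.$$
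Let $0\leq\zeta\in C_c^\infty(B_3)$ and $\chi_t:=\min\{1,|x^n+d|/t\}$. Testing the inequality for $\Delta\Phi$ with $\zeta\chi_t$, which vanishes on $\Pi$, we find
$$-\int\chi_t\nabla\Phi\cdot\nabla\zeta\geq-C\delta\int\zeta+\int\zeta\,\nabla\Phi\cdot\nabla\chi_t
\geq-C\delta\int\zeta-\frac{t+3\delta}{t}\int_{\{|x^n+d|<t\}}\zeta.$$
Letting $t\to0$ gives $\Delta\Phi\geq-C\delta-6\delta\,\mathcal H^{n-1}|_\Pi$ in $B_3$. In other words, $\Phi+C\delta w$ is subharmonic in $B_3$, where $w:=|x|^2+\max\{-x^n-d,0\}$ satisfies $0\leq w\leq12$. The same holds for $\Psi$.

Fix a radial $\varrho\in C_c^\infty(B_1)$ with $\varrho\geq0$ and $\int\varrho=1$, and set $h:=\Phi*\varrho$ and $h^*:=\Psi*\varrho$ in $B_2$. Then $\|h\|_{C^3(B_2)}\leq C\e$, and $\partial_nh=0$ on $\Pi\cap B_2$ by symmetry. By subharmonicity and the mean value inequality,
\begin{equation}\label{mean}
\Phi\leq h+C\delta,\quad\Psi\leq h^*+C\delta,\quad\Delta h\geq-C\delta,\quad\Delta h^*\geq-C\delta\qquad\text{in }B_2.
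\end{equation}

\step{3}{The sum of the potentials is small.} Taking $x=y$ in \eqref{dual} gives $\phi+\psi+\delta\geq0$ in $\Omega\cap\Omega^*\cap B_6$. Let $\xi\in C_c^\infty(B_5)$ be a cutoff function with $0\leq\xi\leq1$ and $\xi=1$ in $B_4$. The map $F$ is at most two-to-one, and $|(\Omega\triangle\Omega^*)\cap B_6|\leq C\delta$ by \eqref{sandwich}. Using also (D1), we obtain
\begin{align*}
\frac12\int_{B_3}|\Phi+\Psi+\delta|
&\leq\int_{\Omega\cap\Omega^*}\xi\,(\phi+\psi+\delta)
\leq\int_\Omega\xi\phi f+\int_{\Omega^*}\xi\psi g+C\delta\\
&=\int\Bigl[\xi(x)\bigl(\phi(x)+\psi(y)\bigr)+\bigl(\xi(y)-\xi(x)\bigr)\psi(y)\Bigr]d\pi+C\delta.
\end{align*}
The last integrand vanishes unless $x$ or $y$ lies in $B_5$, and such pairs have mass at most $C$. For these pairs it is at most $\delta+C\e^{3/2}$, by \eqref{dual} and \eqref{displ}. Therefore $\|\Phi+\Psi\|_{L^1(B_3)}\leq C\sigma$, and so
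\begin{equation}\label{sum}
\|h+h^*\|_{C^2(B_2)}\leq C\sigma.
\end{equation}
Together with \eqref{mean}, this gives $|\Delta h|\leq C\sigma$.

\step{4}{Conclusion.} If $x\in\Omega\cap B_2$, then $|F(x)-x|\leq3\delta$ by \eqref{sandwich}. Applying \eqref{dual} to the pair $(x,F(x))$, and then \eqref{mean} and \eqref{sum}, we get
$$\phi(x)\geq-\Psi(x)-C\delta\geq-h^*(x)-C\delta\geq h(x)-C\sigma.$$
In the same way, $\psi(y)\geq-\Phi(y)-C\delta\geq-h(y)-C\delta$ for $y\in\Omega^*\cap B_2$.

Now let $x,y$ be partners, one of which lies in $B_1$. By \eqref{displ} both lie in $B_2$, and by \eqref{dual}
$$[\phi(x)-h(x)]+[\psi(y)+h(y)]\leq\delta+|h(y)-h(x)|\leq\delta+C\e^{3/2}.$$
Each bracket is at least $-C\sigma$, so each is at most $C\sigma$ in absolute value. Since almost every point of $\Omega\cap B_1$ and of $\Omega^*\cap B_1$ has a partner, the lemma follows by continuity.
\end{proof}

Given $r>0$, a matrix $A$ with $\det A=1$, $p\in\R^n$, and $m\in\R$, the \emph{rescaling} of a configuration with parameters $(r,A,p,m)$ is defined by
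$$x=rA\tilde x,\qquad y=p+rA^{-T}\tilde y,$$
$$\tilde u(\tilde x):=\frac{u(x)-p\cdot x-m}{r^2},\qquad\tilde v(\tilde y):=\frac{v(y)+m}{r^2},\qquad\tilde E(\tilde x,\tilde y):=\frac{E(x,y)}{r^2}.$$
The sets $\Omega,\Omega^*,H,H^*$ are written in the new coordinates, and $\tilde\pi$ is $r^{-n}$ times the image of $\pi$, so that $\tilde f(\tilde x)=f(x)$ and $\tilde g(\tilde y)=g(y)$. The result is a configuration with the same partners. A composition of rescalings is a rescaling, whose parameters $r$ and $A$ are the products of the individual ones.

\begin{lemma}[Improvement of flatness]\label{l:step}
For each $\alpha\in(0,1)$ there are $\theta,\kappa,\e_0\in(0,1/8)$, depending only on $n$ and $\alpha$, such that the following holds for $0<\e\leq\e_0$. Every $\e$-flat configuration with $\kappa\e$-small data has a $\theta^\alpha\e$-flat rescaling with $r=\theta$ and $|A|,|A^{-1}|\leq1+C_0\e$, where $C_0=C_0(n)$.
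\end{lemma}

\begin{proof}
Let $h$ be given by Lemma \ref{l:approx}, with $\sigma=\kappa\e+\e^{3/2}$. By (F3) there are two cases.

\emph{- Case 1: $B_{8\theta}\subset H\cap H^*$.} We set $z:=0$.

\emph{- Case 2: after a rotation, $H=H^*=\{x^n>-d\}$ with $0<d<8\theta$.} We set $z:=-d\be_n$.

Let $Z$ be the trace-free part of $D^2h(z)$, and let $S:=\exp Z$. Then $S$ is symmetric and positive, $\det S=1$, and $|S-\Id-D^2h(z)|\leq C\sigma$. Define
$$\ell(x):=h(z)+\nabla h(z)\cdot(x-z)+\tfrac12(S-\Id)(x-z)\cdot(x-z),\qquad q:=\tfrac12|x|^2+\ell.$$
The coefficients of $\ell$ are $O(\e)$, and $|h-\ell|\leq C(\e\theta^3+\sigma)$ in $B_{8\theta}$. For $y\in B_1$, the Legendre transform $q^*$ of $q$ satisfies
$$q^*(y)-\tfrac12|y|^2=\max_x\bigl\{-\tfrac12|x-y|^2-\ell(x)\bigr\}=-\ell(y)+O(\e^2).$$
Lemma \ref{l:approx} therefore gives
\begin{equation}\label{close}
\|u-q\|_{L^\infty(\Omega\cap B_{8\theta})}+\|v-q^*\|_{L^\infty(\Omega^*\cap B_{8\theta})}\leq C(\e\theta^3+\sigma).
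\end{equation}

We rescale with $r=\theta$, $A=S^{-1/2}$, $p=\nabla q(0)$, and $m=q(0)$. This turns $q$ into $\frac12|\tilde x|^2$, $q^*$ into $\frac12|\tilde y|^2$, and the map $y=\nabla q(x)$ into $\tilde y=\tilde x$. We have $|A^{\pm1}-\Id|+|p|\leq C_0\e$. So if $\e_0$ is small compared with $\theta$, the ball $B_7$ in either new variable corresponds to a subset of $B_{8\theta}$. It remains to check (F1)--(F3).

By \eqref{close}, (F1) holds with the constant $C(\theta+\theta^{-2}\kappa+\theta^{-2}\sqrt{\e_0})\,\e$. This is at most $\theta^\alpha\e$ if we choose first $\theta$, and then $\kappa$ and $\e_0$, small enough. By \eqref{displ}, the partners in (F2) satisfy $|\tilde x-\tilde y|\leq C\sqrt\e/\theta\leq1$.

In Case 1 we have $B_7\subset\tilde H\cap\tilde H^*$. In Case 2, $\partial_nh$ vanishes on $\partial H\cap B_2$, so $\partial_nh(z)=0$ and $\partial_{in}h(z)=0$ for $i<n$. Thus $\be_n$ is an eigenvector of $S$, and $\partial_nq(x)+d=S_{nn}(x^n+d)$. This means that $\nabla q(H)=H^*$, that is, $\tilde H=\tilde H^*$. So (F3) holds in both cases.
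\end{proof}

\noindent\emph{Proof of Theorem \ref{t1}.} Set $\tau:=\delta_0+\eta_0$, which we take small. We choose representatives of $f$ and $g$ for which \eqref{h1} holds at every point.

\step{1}{The dual potential.} For $y\in\C_2$ let $v(y):=\sup_{x\in\C_1}\{-c(x,y)-u(x)\}$. Then $v$ is locally semiconvex and $u(x)+v(y)+c(x,y)\geq0$ on $\C_1\times\C_2$. By \eqref{support}, the measure $\pi:=(\mathrm{id},T_u)_\sharp f$ is concentrated on the set $\Gamma$ where equality holds. From \eqref{h2} we get
\begin{equation}\label{v0}
\bigl|v(y)-\tfrac12|y|^2+\tfrac12\dist(y,\C_1)^2\bigr|\leq\tau\qquad\text{for }y\in\C_2,
\end{equation}
and hence $|x-y|^2\leq\dist(y,\C_1)^2+4\tau$ on $\Gamma$.

Both domains lie in $B_2\cap\{z^n>-\delta_0\}$, and each $z\in B_{2/5}\cap\{z^n>-\delta_0\}$ satisfies $z+2\delta_0\be_n\in\C_1$. Let $(x,y)\in\Gamma$. Take $z=y$ if $y\in B_{1/4}$, and $z=x+\frac1{20}(y-x)$ if $x\in B_{1/4}$. In either case $\dist(y,\C_1)\leq\frac{19}{20}|x-y|+2\delta_0$. It follows that
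\begin{equation}\label{displ0}
|x-y|\leq C\sqrt\tau\qquad\text{if $(x,y)\in\Gamma$ and one of $x,y$ lies in $B_{1/4}$}.
\end{equation}
Also, \eqref{v0} gives $|v-\frac12|y|^2|\leq C\tau$ in $\C_2\cap B_{1/4}$.

\step{2}{Normalization at a point.} Fix $(x_0,y_0)\in\Gamma$ with $x_0\in B_{1/8}$. Almost every $x_0\in\C_1\cap B_{1/8}$ occurs in such a pair. Write the second order Taylor expansion of $c$ at $(x_0,y_0)$ as
$$c(x,y)=a(x)+b(y)-(x-x_0)\cdot N(y-y_0)+E(x,y).$$
Here $E$ is the remainder, $N=\Id+O(\delta_0)$, and $a,b$ are quadratic polynomials with Hessians of size $O(\delta_0)$. We normalize them by $a(x_0)=-u(x_0)$, so that $b(y_0)=-v(y_0)$. By \eqref{h2} and Step 1,
\begin{equation}\label{start}
u+a=\tfrac12|x-x_0|^2+O(\sqrt\tau),\qquad v+b=\tfrac12|y-y_0|^2+O(\sqrt\tau)
\end{equation}
in $\C_1\cap B_{1/4}$ and $\C_2\cap B_{1/4}$ respectively.

Let $H$ be the half-space above the tangent plane to the graph of $P$ over $x_0'$, and $H^*$ the one above the tangent plane to the graph of $Q$ over $y_0'$. Their inner normals are $\nu=(-\nabla P(x_0'),1)$ and $\nu^*=(-\nabla Q(y_0'),1)$, and $x_0\in H$. For $\lambda>0$ define matrices $L$ and $L^*$ by
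$$L\be_i=\lambda\bigl(\be_i+\partial_iP(x_0')\be_n\bigr)\ \ (i<n),\qquad L\be_n=\lambda N^{-T}\nu^*,\qquad L^*=N^{-1}L^{-T},$$
and choose $\lambda$ so that $f(x_0)\det L=g(y_0)\det L^*$. Then $L$ and $L^*$ are $\Id+O(\delta_0)$, we have $L^TNL^*=\Id$, and both $L^T\nu$ and $(L^*)^T\nu^*$ are positive multiples of $\be_n$.

We change variables by $x=x_0+L\bar x$ and $y=y_0+L^*\bar y$, and divide $\pi$ by $f(x_0)\det L$. In these variables the sets $\C_1,\C_2,H,H^*$, the potentials $u+a$ and $v+b$, the remainder $E$, and the measure form a configuration $\Sc$. Its densities are $f/f(x_0)$ and $g/g(y_0)$, and $(0,0)$ is a pair of partners. Its half-spaces are $\{\bar x^n>-d\}$ and $\{\bar y^n>-d^*\}$, where $d=x_0^n+O(\delta_0)$ and $d^*=y_0^n+O(\delta_0)$. In particular $|d-d^*|\leq C\sqrt\tau$.

Let $\Sc_0$ be the rescaling of $\Sc$ with parameters $(\frac1{100},\Id,(d-d^*)\be_n,0)$. Its two half-spaces coincide. So \eqref{displ0} and \eqref{start} show that
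\begin{equation}\label{S0}
\Sc_0\text{ is $C\sqrt\tau$-flat}.
\end{equation}

\step{3}{The data of a rescaling.} Let $\omega$ be the sum of the moduli of continuity of $f$ in $\C_1\cap B_{1/2}$ and of $g$ in $\C_2\cap B_{1/2}$. By \eqref{h1}, $\omega\leq2\delta_0$. We claim that a rescaling of $\Sc$ which satisfies (F2), and for which $|A|,|A^{-1}|\leq K$ and $rK\leq\frac1{100}$, has $\delta$-small data with
\begin{equation}\label{data}
\delta=C\omega(14rK)+CK^2\min\{\delta_0,MrK\}.
\end{equation}

Any two points $x,z\in\C_1\cap B_{1/4}$ are joined in $\C_1\cap B_{1/2}$ by a path of length at most $2|x-z|$: flatten the boundary by $x\mapsto(x',x^n-P(x'))$ and take a segment. The same is true in $\C_2$. The remainder $E$ vanishes to second order at $(x_0,y_0)$, with $|D^2E|\leq C\delta_0$ and $|D^3E|\leq CM$. Integrating along these paths, we see that for $R\leq\frac1{10}$, on the part of the domain of $\Sc$ where $|\bar x|,|\bar y|<R$,
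$$R^{-2}|E|+R^{-1}|DE|+\Lip(DE)\leq C\min\{\delta_0,MR\}.$$
Moreover, in $B_R$ the densities of $\Sc$ differ from $1$ by at most $C\omega(2R)$, and each domain differs from its half-space only within distance $C\delta_0R^2$ of the bounding plane.

After the rescaling, the pair $(0,0)$ becomes $(0,\tilde y_0)$, and $|\tilde y_0|\leq1$ by (F2). So $B_6$ in either new variable corresponds to a subset of $B_R$ with $R=7rK$. The rescaling multiplies $j$-th derivatives of $E$ by at most $r^{j-2}K^j$, and distances by at most $K/r$. Since $\delta_0rK\leq\min\{\delta_0,MrK\}$, the bounds above give \eqref{data}.

\step{4}{The iteration.} Fix $\alpha\in(0,1)$ and $s\in(0,\frac15]$, and let $\theta,\kappa,\e_0$ be as in Lemma \ref{l:step}. Choose $\e\in(0,\e_0]$ with $1+C_0\e\leq\theta^{-s}$, and set
$$r_k:=\theta^k/100,\qquad K_k:=\theta^{-sk},\qquad\text{so that}\quad r_kK_k^5\leq\tfrac1{100}.$$
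We claim that if $\delta_0$ and $\eta_0$ are small, depending only on $n,\alpha,s,M$, then for each $k\geq0$ there is an $\e$-flat rescaling $\Sc_k$ of $\Sc$ with $r=r_k$ and $|A^{\pm1}|\leq K_k$.

For $k=0$ this is \eqref{S0}. Suppose that $\Sc_k$ has been found. Bounding the minimum in \eqref{data} by the geometric mean, we see that $\Sc_k$ has $\delta$-small data with
$$\delta\leq C\delta_0+C\sqrt{M\delta_0\,r_kK_k^5}\leq C\sqrt{M\delta_0}\leq\kappa\e.$$
Lemma \ref{l:step} then provides $\Sc_{k+1}$, and the claim follows.

Now take $\alpha=\frac12$ and $s=(1-\beta)/5$. By (F1), the first potential of $\Sc_k$ is bounded by $C$ in $B_6$. In the original variables, this says that $u+a$, and hence $u$, differs from an affine function by at most $Cr_k^2$ in $\C_1\cap B_{r_k/K_k}(x_0)$. Since $(1+s)(1+\beta)\leq2$, we have $r_k^2\leq C(r_k/K_k)^{1+\beta}$. The radii $r_k/K_k$ form a geometric sequence, and all constants are independent of $x_0$. Campanato's theorem in $D=\C_1\cap B_{1/8}$ completes the proof. \qed

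\section{$C^{2,\alpha}$ regularity}

With H\"older densities the data in \eqref{data} decay geometrically, so the same iteration can use the gain $\theta^\alpha$ of Lemma \ref{l:step}.

\medskip
\noindent\emph{Proof of Theorem \ref{t2}.} We run Steps 1--4 above with the given $\alpha$ and with $s=\alpha/5$. Let $\delta_1,\eta_1$ be the smallness constants required in Step 4. For an integer $k_0$ to be chosen, set
$$\e_k:=\theta^{\alpha(k-k_0)}\e\quad(k\geq k_0),\qquad C_1:=\prod_{j\geq0}(1+C_0\theta^{\alpha j}\e)<\infty,\qquad K:=C_1\theta^{-sk_0}.$$
Now $\omega(R)\leq\Lambda R^\alpha$, so for $r=r_k$ the quantity \eqref{data} is at most
$$C(\Lambda+M)K^3r_k^\alpha\leq C(\Lambda+M)C_1^3\,\theta^{2\alpha k_0/5}\,\theta^{\alpha(k-k_0)}.$$
We fix $k_0$, depending only on $n,\alpha,M,\Lambda$, so large that for every $k\geq k_0$ this is at most $\kappa\e_k$ and $r_kK\leq\frac1{100}$.

Starting from the $\e$-flat configuration $\Sc_{k_0}$, we apply Lemma \ref{l:step} with $\e_{k_0},\e_{k_0+1},\dots$ in turn. At each stage the accumulated matrix satisfies
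$$|A^{\pm1}|\leq\theta^{-sk_0}\prod_{k_0\leq j<k}(1+C_0\e_j)\leq K,$$
so the data are $\kappa\e_k$-small and the lemma applies again. We obtain, for every $k\geq k_0$, an $\e_k$-flat rescaling of $\Sc$ with $r=r_k$. In the original variables, (F1) gives quadratic polynomials $p_k$ with
$$|u-p_k|\leq\e_kr_k^2\leq Cr_k^{2+\alpha}\qquad\text{in }\C_1\cap B_{r_k/K}(x_0),$$
where $C$ and $K$ depend only on $n,\alpha,M,\Lambda$. This holds for a.e.\ $x_0\in\C_1\cap B_{1/8}$, so Campanato's theorem gives the $C^{2,\alpha}$ bound. The pointwise estimate at $z$ follows by integrating $D^2u-D^2u(z)$ twice along the paths of Step 3. \qed

\begin{remark}
The same proof gives both theorems when (\textbf{C0}) is weakened to $\|c\|_{C^{2,\alpha}}\leq M$ and the $C^2$ norms of $P$ and $Q$ are replaced by $C^{1,\alpha}$ norms, with constants that also depend on $\alpha$. In Step 3 the bounds $MR$ and $\delta_0R^2$ become $MR^\alpha$ and $\delta_0R^{1+\alpha}$, so that $MrK$ becomes $M(rK)^\alpha$ in \eqref{data}. In Step 4 one then takes $s\leq\alpha/5$.
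\end{remark}

\begin{thebibliography}{99}

\bibitem{C96} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials. II}, Ann. of Math. (2) \textbf{144} (1996), 453--496.

\bibitem{Cam} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

\bibitem{CF} S. Chen and A. Figalli, \emph{Boundary $\e$-regularity in optimal transportation}, Adv. Math. \textbf{273} (2015), 540--567; arXiv:1412.5747.

\bibitem{CKX} X. Cheng, L. Koch, and H. Xiao, \emph{Global regularity and sparsity for regularised optimal transport}, arXiv:2610.01928.

\bibitem{CT} T. C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, preprint, 2025.

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 81--112.

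\bibitem{FMP} A. Figalli, F. Maggi, and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010), 167--211.

\bibitem{GO} M. Goldman and F. Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1209--1233.

\bibitem{HW} Y. Hong and F. Wang, \emph{Boundary $C^{2,\gamma}$ regularity for optimal transport potentials under the A3s MTW condition}, arXiv:2611.24027.

\bibitem{J} Y. Jhaveri, \emph{On the (in)stability of the identity map in optimal transportation}, arXiv:1710.03708.

\bibitem{JS} Y. Jhaveri and O. Savin, \emph{On the regularity of optimal transports between degenerate densities}, arXiv:2105.04312.

\bibitem{L} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

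\bibitem{MTW} X.-N. Ma, N. S. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem{MO} T. Miura and F. Otto, \emph{Sharp boundary $\e$-regularity of optimal transport maps}, Adv. Math. \textbf{381} (2021), 107603; arXiv:2002.08668.

\bibitem{OPR} F. Otto, M. Prod'homme, and T. Ried, \emph{Variational approach to regularity of optimal transport maps: general cost functions}, Ann. PDE \textbf{7} (2021); arXiv:2007.11549.

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{V} C. Villani, \emph{Optimal transport. Old and new}, Grundlehren Math. Wiss., vol. 338, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
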